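# Representations extend over topological concordances of torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imori proved that every SU(2)-representation of a torus knot group extends over the complement of any smooth concordance. We prove this for every compact connected Lie group, for locally flat concordances in topological homology cobordisms, and for every knot with Seifert fibered exterior. As applications, we find knots in homology spheres that are not topologically homology concordant to any knot in $S^3$. We also show that a fibered knot topologically concordant to a torus knot of the same genus is that torus knot.

## 1. Introduction

Four-manifolds are topological and homology is integral unless stated otherwise. A *homology cobordism* from $Y$ to $Y'$ is a compact oriented 4-manifold $V$ with $\partial V=-Y\sqcup Y'$ and $H_*(V,Y)=H_*(V,Y')=0$. A *homology concordance* between oriented knots in homology spheres is a locally flat annulus joining them in a homology cobordism. Such an annulus has a product neighborhood [FQ, §9.3]. Its exterior $W$ satisfies
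$$\partial W=X\cup (T^2\times I)\cup X',\qquad H_*(W,X)=H_*(W,X')=0,$$
where $X$ and $X'$ are the two knot exteriors.

### Previous results

For a *ribbon* concordance, every representation of $\pi_1X$ in a compact connected Lie group extends to $\pi_1W$. This is Gordon's application [Gor] of the Gerstenhaber–Rothaus theorem [GR]; see also [DLVW]. A strengthening of the slice-ribbon conjecture predicts that the torus knot $T_{p,q}$ admits a ribbon concordance to every knot in its smooth concordance class. See [DS, Im], and [Lo] for recent evidence.

Without the ribbon hypothesis, the following results are known for *smooth* concordances.

* Daemi and Scaduto [DS] proved that traceless SU(2)-representations of a torus knot group extend.
* Imori [Im, Theorem 1.1] proved that all SU(2)-representations of a torus knot group extend.
* Daemi, Imori, Sato, Scaduto and Taniguchi [DISST] proved that a nonzero Tristram–Levine signature forces $\pi_1W$ to have some nonabelian SU(2)-representation.

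All three proofs use singular instanton Floer theory. To my knowledge, Imori's is the strongest extension theorem so far. I know of no version for groups such as SU(3), or for locally flat concordances.

### New results

**Theorem A.** *Let $K$ be a knot in a homology sphere whose exterior $X$ is Seifert fibered, for example a torus knot in $S^3$. Let $W$ be the exterior of a locally flat homology concordance from $K$ to any knot. Let $G$ be any compact connected Lie group. Then every homomorphism $\pi_1X\to G$ extends to $\pi_1W$.*

Imori's theorem is the case of $G=\mathrm{SU}(2)$ and a smooth concordance in $S^3\times I$. Connectedness of $G$ cannot be dropped (Remark 4.2).

Levine [Le] found knots in homology spheres that are not smoothly homology concordant to any knot in $S^3$, even though the ambient manifold bounds a smooth homology ball; see also [HLL]. In the topological category, Davis [Da1, Da2] showed that neither the solvable filtration nor the Whitney tower filtration can detect such a knot. It was conjectured that none exists; see [Da2, Conjecture 1.1]. Theorem A disproves this.

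**Theorem B.** *For a prime $r\ge5$, let $K_r$ be the exceptional fiber of order $r$ in the Brieskorn sphere $\Sigma(2,3,r)$. Then $K_r$ is not topologically homology concordant to any knot in $S^3$. Moreover, the $K_r$ are pairwise distinct in the quotient of the topological homology concordance group by the subgroup of knots in $S^3$.*

The next result uses the unitary groups of all ranks.

**Theorem C.** *Let $p,q\geq2$ be coprime. Let $K\subset S^3$ be a fibered knot of genus at most $(p-1)(q-1)/2$. If $K$ is topologically homology concordant to $T_{p,q}$, then $K$ is isotopic to $T_{p,q}$.*

Baker [Ba] conjectured that smoothly concordant strongly quasipositive fibered knots are isotopic, and showed that the slice-ribbon conjecture implies this. For such knots the genus equals the smooth slice genus [Ru]. So Theorem C proves Baker's conjecture whenever one of the two knots is a torus knot. In particular, by [Ni, He], an L-space knot smoothly concordant to $T_{p,q}$ equals $T_{p,q}$. Theorem C cannot be proved with Seifert forms, because of Misev's examples (see [MS]).

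All three theorems come from a statement about closed 3-manifolds. For a finitely presented group $\pi$, a choice of generators embeds $\operatorname{Hom}(\pi,G)$ in a power of $G$. The derivative of a smooth path of representations through $\rho$ lies in the space $Z^1(\pi;\mathfrak g_\rho)$ of crossed homomorphisms, where $\pi$ acts on $\mathfrak g$ by $\operatorname{Ad}\rho$. We have
$$\dim Z^1(\pi;\mathfrak g_\rho)=\dim G+\dim H^1(\pi;\mathfrak g_\rho)-\dim H^0(\pi;\mathfrak g_\rho).\tag{1}$$
Call a connected component $Z$ of $\operatorname{Hom}(\pi,G)$ *clean* if it is a real-analytic submanifold and $T_\rho Z=Z^1(\pi;\mathfrak g_\rho)$ for all $\rho\in Z$. This does not depend on the generators.

**Theorem D.** *Let $V$ be a homology cobordism from a closed connected 3-manifold $Y$ to $Y'$. Let $G$ be a compact connected Lie group, and let $Z$ be a clean component of $\operatorname{Hom}(\pi_1Y,G)$. Suppose that $z\in Z$ takes values in a maximal torus $T$, and let $\hat z:\pi_1V\to T$ be its unique $T$-valued extension.*

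*Then there are a closed connected real-analytic manifold $D$ and an analytic map $\psi:D\to\operatorname{Hom}(\pi_1V,G)$ such that $\hat z\in\psi(D)$ and restriction to $\pi_1Y$ maps $\psi(D)$ onto $Z$.*

### The method and its sources

We double $V$, as in [DS, Im], and write down the flatness equations on a finite complex. There are too many equations for a degree argument like that of [GR]. However, near a solution the curvature is, to leading order, a cocycle that is isotropic for the twisted intersection form. This lets us discard exactly the surplus equations. The remaining system has a mod 2 degree over $Z$, which we compute at $\hat z$ by localization.

The use of isotropy is adapted from the work of Borisov–Joyce [BJ] and Oh–Thomas [OT] on Calabi–Yau fourfolds. Collapsing Seifert fibers and counting reducible solutions is in the spirit of Fintushel–Stern [FS]. We use no results from these three papers, and Theorems A–D need no gauge theory.

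## 2. Two standard tools

**Localization.** Let $A$ be an elementary abelian 2-group, and let $H_A^*$ be Borel cohomology with $\mathbb F_2$ coefficients. The ring $H^*_A(\mathrm{pt})$ is a polynomial ring. A real representation of $A$ with no trivial summand has nonzero Euler class in it.

For a closed smooth $A$-manifold $P$ and $\alpha\in H_A^*(P)$, the localization formula [AP, Chapters 3 and 5] reads
$$\int_P\alpha=\sum_{B}\int_B\frac{\alpha|_B}{e(\nu_B)}.\tag{2}$$
Here $B$ runs over the components of $P^A$, $\nu_B$ is the normal bundle, and the equality holds in the fraction field of $H_A^*(\mathrm{pt})$. In particular, a class supported on a closed invariant set without fixed points has integral zero. If $\deg\alpha=\dim P$, then $\int_P\alpha$ lies in $\mathbb F_2$ and equals the nonequivariant integral.

For an equivariant section $s$ of an $A$-vector bundle $E\to U$, let
$$e(E,s)\in H_A^*(U,U\setminus s^{-1}(0))$$
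be the pullback of the Thom class. When $U$ is open in $P$, classes with compact support in $U$ are regarded as classes on $P$ by excision.

**Principalization.** We use Hironaka's theorem in the canonical, hence equivariant, form of Bierstone and Milman [BM, Theorem 1.10 and §13].

Let a finite group $A$ act analytically on a closed connected real-analytic manifold $P$. Let $\mathcal I\neq0$ be an invariant, locally finitely generated ideal sheaf with zero set $R$. Then there are a closed analytic $A$-manifold $\tilde P$ and an equivariant surjection $\beta:\tilde P\to P$, a composition of blow-ups with smooth centers lying over $R$, such that
$$\mathcal I\cdot\mathcal O_{\tilde P}=\prod_i\mathcal I_{D_i}^{m_i}.\tag{3}$$
The $D_i$ are finitely many distinct closed connected smooth analytic hypersurfaces, permuted by $A$, and $m_i\ge1$. The map $\beta$ has mod 2 degree one.

## 3. Proof of Theorem D

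### 3.1. Discrete connections

Let $M=V\cup_{Y'}(-V)$. Its boundary consists of two copies $Y_0,Y_1$ of $Y$, with $Y_0\subset V$. We have $H_*(M,Y_0)=0$, so $\chi(M)=0$.

A compact manifold has the homotopy type of a finite complex [We]. Using a mapping cylinder, replace $(M,\partial M)$ by a homotopy equivalent finite simplicial pair, with the same name. It satisfies Poincaré–Lefschetz duality with local coefficients. Fix the following:

* an ordering of the vertices, and a base vertex in $Y_0$;
* a relative simplicial 4-cycle $c$ representing the fundamental class;
* a maximal tree $\Theta$ containing maximal trees of $Y_0$ and $Y_1$;
* an invariant inner product on $\mathfrak g$.

A *connection* $g$ assigns $g_{ij}\in G$ to each oriented edge, with $g_{ji}=g_{ij}^{-1}$. We set $g_{ii}=1$. It is *flat* on a subcomplex if $g_{ij}g_{jk}g_{ki}=1$ on each triangle of that subcomplex.

Let $P$ be the space of connections that equal $1$ on $\Theta$, are flat on $\partial M$, and have holonomy in $Z$ on both $Y_0$ and $Y_1$. It is the product of $Z\times Z$ with a power of $G$, so it is a closed connected analytic manifold. The group $G$ acts on it by conjugation. Let $\mathrm{pr}:P\to Z$ be the holonomy on $Y_0$.

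The flat connections in $P$ are the representations of $\pi_1M$ whose two boundary restrictions lie in $Z$. Let $x\in P$ be the pullback of $\hat z$ under the folding map $M\to V$. Let $R$ be the connected component of the flat locus that contains $x$. It is compact and $G$-invariant. It is open in the flat locus, because analytic sets are locally connected.

Let $C^k$ be the space of $\mathfrak g$-valued functions on the $k$-simplices $i_0<\dots<i_k$. For any connection $g$, define
$$(d_ga)_{i_0\dots i_{k+1}}=\operatorname{Ad}(g_{i_0i_1})a_{i_1\dots i_{k+1}}+\sum_{j\ge1}(-1)^ja_{i_0\dots\widehat{i_j}\dots i_{k+1}},$$
$$(a\cup_gb)_{i_0\dots i_{k+l}}=\langle a_{i_0\dots i_k},\operatorname{Ad}(g_{i_0i_k})b_{i_k\dots i_{k+l}}\rangle\in\mathbb R .$$
On a simplex where $g$ is flat, these are the usual coboundary and cup product with local coefficients. There $d_g^2=0$ and the Leibniz rule holds.

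Let $C\subset C^2$ be the subspace of cochains vanishing on $\partial M$. Define a quadratic form on $C$ by
$$Q_g(f)=(f\cup_gf)(c).$$
For $g\in P$ near $R$, define the *curvature* $F(g)\in C$ by
$$F(g)_{ijk}=\log(g_{ij}g_{jk}g_{ki}).$$
On a small invariant neighborhood of $R$, the map $F$ is analytic and equivariant, and its zero set is $R$.

Identify a tangent vector $\dot g$ with the 1-cochain $a_{ij}=\dot g_{ij}g_{ij}^{-1}$. On a simplex where $g$ is flat, the derivative of $F$ is then $d_g$. Since $Z$ is clean,
$$T_gP=\{a\in C^1:\ a|_\Theta=0,\ d_ga\in C\}.\tag{4}$$
For flat $g$, the kernel of $d_g$ on $T_gP$ is $Z^1(\pi_1M;\mathfrak g_g)$.

### 3.2. The curvature is isotropic to leading order

**Lemma 3.1.** *Let $g(t)$ be an analytic arc in $P$ with $g(0)\in R$. Suppose that $F(g(t))=t^mf+O(t^{m+1})$ with $m\geq1$. Then $d_{g(0)}f=0$ and $Q_{g(0)}(f)=0$.*

*Proof.* Write $F$, $d$ and $\cup$ for the objects associated with $g(t)$. Put $a=\dot gg^{-1}$.

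Fix a simplex with first vertex $o$. On it, the connection $g'_{ij}(t)=g_{io}(t)g_{oj}(t)$ is flat. Moreover $g_{ij}=\exp(t^mu_{ij})\,g'_{ij}$ with $u(t)$ analytic. So on this simplex the operators $d$, $\cup$ and the derivative of $F$ differ by $O(t^m)$ from those of $g'(t)$. Hence the Leibniz rule holds up to an operator of size $O(t^m)$, and
$$\dot F=da+O(t^m).$$
Taylor expansion at $g'(t)$ gives $F=t^md_{g'}u+O(t^{2m})$. Since $d_{g'}^2=0$, we get
$$dF=O(t^{2m}).$$
These estimates hold on every simplex. Dividing the last one by $t^m$ and letting $t\to0$ gives $d_{g(0)}f=0$.

With $\delta$ the ordinary coboundary, the estimates also give
$$\frac d{dt}(F\cup F)=da\cup F+F\cup da+O(t^{2m})=\delta(a\cup F+F\cup a)+O(t^{2m}).$$
The 3-cochain $a\cup F+F\cup a$ vanishes on $\partial M$, because $F$ does. Evaluating on $c$ yields $\frac d{dt}Q_{g(t)}(F)=O(t^{2m})$. The coefficient of $t^{2m-1}$ on the left is $2m\,Q_{g(0)}(f)$, so it is zero. ∎

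### 3.3. Discarding equations

For $g\in R$, let $J_g=\ker(d_g|_C)$ be the space of relative 2-cocycles. On $J_g$, the form $Q_g$ is the pullback of the intersection form on $H^2(M,\partial M;\mathfrak g_g)$. Let $b^\pm(g)$ be its positive and negative indices.

By duality, the radical consists of the cocycles that become exact in $M$. These are the $d_ga\in C$ with $a\in C^1$. Subtracting a coboundary from $a$, we may assume $a|_\Theta=0$. So by (4),
$$\operatorname{rad}(Q_g|_{J_g})=d_g(T_gP).\tag{5}$$

**Lemma 3.2.** *There are an invariant open neighborhood $U$ of $R$ and a smooth $G$-invariant subbundle $C^+\subset U\times C$ with the following properties.*

1. *The quotient bundle $E=(U\times C)/C^+$ has rank $\dim P-\dim Z$.*
2. *For $g\in R$, the form $Q_g$ is positive definite on $C^+_g\cap J_g$.*
3. *For $g\in R$, we have $C_g^++J_g=C$.*

*Proof.* Fix $g\in R$ and use coefficients $\mathfrak g_g$. Put $h^i=\dim H^i(M)$, $k^i=\dim H^i(\partial M)$ and $\zeta=\dim Z^1(\pi_1M)$. The rank of $H^2(M,\partial M)\to H^2(M)$ is $b^++b^-$. The exact sequence of the pair, together with duality, gives
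$$h^0-k^0+h^3-h^1+k^1-h^2+(b^++b^-)=0 .$$
Since $\chi(M)=0$ and $h^4=0$, we have $h^2-h^3=h^1-h^0$. By (1), $h^1-h^0=\zeta-\dim G$. By (1) and cleanness, $k^1-k^0=2(\dim Z-\dim G)$. Therefore
$$b^++b^-=2(\zeta-\dim Z).$$

Define $n^\pm(g)=b^\pm(g)+\dim C-\dim J_g$. By (5), $\dim J_g=b^++b^-+\dim P-\zeta$. Substituting, we obtain
$$n^+(g)+n^-(g)=2n_0,\qquad\text{where } n_0=\dim C-\dim P+\dim Z.\tag{6}$$

For $\kappa\ge0$, consider the forms $\pm Q_g+\kappa|d_g\,\cdot\,|^2$ on $C$. A positive definite subspace meets $J_g$ in dimension at most $b^\pm(g)$. So the positive index is at most $n^\pm(g)$. Equality holds for large $\kappa$: the form is then positive definite on the sum of $J_g^\perp$ and a maximal subspace of $J_g$ on which $\pm Q_g$ is positive definite.

Positive definiteness is an open condition, so $n^+$ and $n^-$ are lower semicontinuous on $R$. By (6) their sum is constant. Since $R$ is connected, both are constant.

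The reflection of the double $M$ reverses orientation and preserves the local system $\mathfrak g_x$. Hence $b^+(x)=b^-(x)$. It follows that $n^+=n^-=n_0$ on all of $R$.

The positive index is nondecreasing in $\kappa$, and $R$ is compact. So for a single $\kappa$, the form $Q_g+\kappa|d_g\,\cdot\,|^2$ has exactly $n_0$ positive eigenvalues for every $g\in R$. They all exceed some fixed $\epsilon>0$. On an invariant neighborhood $U$ of $R$, exactly $n_0$ eigenvalues exceed $\epsilon$ and the others are less than $\epsilon$. Let $C_g^+$ be the sum of the eigenspaces with eigenvalue greater than $\epsilon$.

Properties 1 and 2 are immediate. By property 2, $\dim(C_g^+\cap J_g)\le b^+(g)$. Since $\dim C_g^+=b^+(g)+\dim C-\dim J_g$, property 3 follows. ∎

Let $s$ be the equivariant section $F \bmod C^+$ of $E$.

### 3.4. The fixed point

Let $\operatorname{cen}G$ be the center of $G$. Let $A$ be the group of elements of order at most 2 in the torus $T/\operatorname{cen}G$. It acts by conjugation on everything above, and it fixes $x$ and $z$.

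**Lemma 3.3.** *The only $A$-fixed point of $R\cap\mathrm{pr}^{-1}(z)$ is $x$. The derivative of $(s,\mathrm{pr})$ at $x$ restricts to an isomorphism*
$$(T_xP)^A\longrightarrow E_x^A\oplus(T_zZ)^A .$$

*Proof.* The character lattice of $T/\operatorname{cen}G$ is the root lattice $\Lambda$, and $A$ is dual to $\Lambda/2\Lambda$. Every root belongs to a basis of $\Lambda$, so it is nontrivial on $A$. Thus $\mathfrak g^A=\mathfrak t$.

It follows that $G^A$ has identity component $T$, so $G^A/T$ is a subgroup of the Weyl group. This subgroup acts faithfully on $\Lambda$ and trivially on $\Lambda/2\Lambda$. By Minkowski's lemma it is a 2-group.

A fixed point of $R\cap \mathrm{pr}^{-1}(z)$ is a homomorphism $\pi_1M\to G^A$ extending $z$. The induced map to $G^A/T$ is trivial on $\pi_1Y_0$. Since $H_1(Y_0)\to H_1(M)$ is onto, its image is a perfect 2-group, hence trivial. So the homomorphism takes values in $T$. Since $H_1(Y_0)\cong H_1(M)$, it equals $x$.

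For the second claim, note that the $A$-invariant cochains are the $\mathfrak t$-valued ones. On these, $d_x$ is the ordinary coboundary. The map $H^2(M,\partial M;\mathfrak t)\to H^2(M;\mathfrak t)$ factors through $H^2(M,Y_0;\mathfrak t)=0$. As in (5), it follows that
$$J_x^A=d_x\big((T_xP)^A\big),$$
and that $Q_x$ vanishes on this space. Properties 2 and 3 of Lemma 3.2 now give $C^A=(C_x^+)^A\oplus J_x^A$.

Hence the derivative of $s$ maps $(T_xP)^A$ onto $E_x^A$, with kernel $Z^1(\pi_1M;\mathfrak t)=H^1(M;\mathfrak t)$. The derivative of $\mathrm{pr}$ maps this kernel isomorphically onto $H^1(Y_0;\mathfrak t)=(T_zZ)^A$. ∎

### 3.5. The degree argument

If $R=P$, take $D=P$ and let $\psi$ be restriction to $\pi_1V$. So assume $R\neq P$.

The components of $F$ generate an ideal sheaf on $U$. Extend it by the unit ideal away from $R$. This gives a nonzero $A$-invariant ideal sheaf $\mathcal I$ on $P$ with zero set $R$. Take $\beta:\tilde P\to P$ and the hypersurfaces $D_i$ as in (3), so that $\beta^{-1}(R)=\bigcup D_i$. Put $\tilde U=\beta^{-1}(U)$ and $\widetilde{\mathrm{pr}}=\mathrm{pr}\circ\beta$.

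**Step 1: $s$ has the same zeros as $F$ near $R$.** Let $L$ be the equivariant real line bundle of the divisor $\sum m_iD_i$, with its canonical section $\sigma$. Locally $F\circ\beta=\varphi\tilde F$, where $\varphi$ generates the ideal (3) and $\tilde F$ is analytic and nowhere zero. So there is an equivariant embedding of bundles $L\hookrightarrow\tilde U\times C$ that takes $\sigma$ to $F\circ\beta$.

Let $y\in\beta^{-1}(R)$. Choose an analytic arc through $y$ along which $\varphi$ is not identically zero. Along its image in $P$, the leading coefficient of $F$ is a nonzero multiple of $\tilde F(y)$. By Lemma 3.1, the line $L_y$ lies in $J_{\beta(y)}$ and is isotropic. By Lemma 3.2(2), it is not contained in $C^+_{\beta(y)}$.

Thus $L\to\beta^*E$ is injective near $\beta^{-1}(R)$. Since $\beta$ is proper, we may shrink $U$ so that this map is injective on all of $\tilde U$. Then $s^{-1}(0)=R$, and
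$$\beta^*e(E,s)=e(L,\sigma)\,\eta,\qquad\text{where }\eta=e(\beta^*E/L)\in H_A^*(\tilde U).\tag{7}$$

**Step 2: the degree is one.** Let $\tau\in H_A^{\dim Z}(Z,Z\setminus\{z\})$ be the Thom class of the fixed point $z$. Put
$$\alpha=e(E,s)\,\mathrm{pr}^*\tau .$$
By Lemma 3.2(1), this class has degree $\dim P$. It is supported on $R\cap\mathrm{pr}^{-1}(z)$.

By Lemma 3.3, this support meets $P^A$ only at $x$. Near $x$, the restriction of $(s,\mathrm{pr})$ to $P^A$ is a local diffeomorphism to $E_x^A\times Z^A$. Write "mov" for the sum of the nontrivial summands of a representation of $A$. Then $\alpha|_{P^A}$ is the Thom class of the point $x\in P^A$ multiplied by $e(E_x^{\rm mov})\,e((T_zZ)^{\rm mov})$. Formula (2) gives
$$\int_P\alpha=\frac{e(E_x^{\rm mov})\,e((T_zZ)^{\rm mov})}{e((T_xP)^{\rm mov})}\neq0 .$$
The left side lies in $\mathbb F_2$, so it equals $1$. Since $\beta$ has degree one, (7) gives
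$$\int_{\tilde P}e(L,\sigma)\,\eta\;\widetilde{\mathrm{pr}}^{\,*}\tau=1.\tag{8}$$

**Step 3: finding $D$.** Call $D_i$ *dominant* if $\widetilde{\mathrm{pr}}(D_i)=Z$. This property is invariant under $A$. Split the divisor into its dominant and nondominant parts, with equivariant line bundles and sections $(L',\sigma')$ and $(L'',\sigma'')$ respectively. Then $L=L'\otimes L''$ and $\sigma=\sigma'\otimes\sigma''$. The relative first Stiefel–Whitney class is additive, so
$$e(L,\sigma)=e(L',\sigma')+e(L'',\sigma'').$$

The contribution of the second summand to (8) can be computed nonequivariantly. It equals
$$\sum_{D_i\text{ not dominant}}m_i\int_{D_i}\eta\;\widetilde{\mathrm{pr}}^{\,*}\tau .$$
Every term vanishes, because the top class of the connected manifold $Z$ restricts to zero on the complement of any point.

So the first summand contributes $1$. By (2), its support contains a fixed point. That is, some dominant $D_i$ contains an $A$-fixed point $y$ with $\widetilde{\mathrm{pr}}(y)=z$. By Lemma 3.3, $\beta(y)=x$.

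Take $D=D_i$. Let $\psi$ be $\beta:D\to R$ followed by restriction from $\pi_1M$ to $\pi_1V$. Then $\psi(y)=\hat z$, and $\psi(D)$ restricts onto $Z$. This proves Theorem D. ∎

## 4. Proofs of Theorems A and B

**Lemma 4.1.** *Let $\Gamma=\mathbb Z/a_1*\dots*\mathbb Z/a_k$ with all $a_i\ge 1$, and let $G$ be a compact connected Lie group. Every component of $\operatorname{Hom}(\Gamma,G)$ is clean and contains a representation with values in $T$.*

*Proof.* Every element of $G$ is conjugate into $T$. So $\operatorname{Hom}(\mathbb Z/a,G)$ is a finite union of conjugacy classes, each of which meets $T$. The tangent space to such a class is the space of coboundaries. It equals $Z^1$, because $H^1(\mathbb Z/a;\mathfrak g_\rho)=0$. Now take products. ∎

**Proof of Theorem A.** The group $H_1(X)/H_1(\partial X)$ is zero. It surjects onto the first homology of the capped-off base surface of the Seifert fibration, so the base is a disc. Thus $X$ is a chain of fibered solid tori glued along vertical annuli. Van Kampen's theorem gives
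$$\pi_1X=\langle u_1,\dots,u_k\mid u_1^{a_1}=\dots=u_k^{a_k}\rangle .$$
The central element $h=u_i^{a_i}$ is represented by a regular fiber in $\partial X$.

Attach $S^1\times D^2\times I$ to $W$ along $T^2\times I$ so that this fiber bounds a disc. By excision, the result $V$ is a homology cobordism. It starts at a closed 3-manifold $Y$, and
$$\pi_1Y=\mathbb Z/a_1*\dots*\mathbb Z/a_k,\qquad\pi_1V=\pi_1W/\langle\!\langle h\rangle\!\rangle.$$

Let $\rho:\pi_1X\to G$ be given. Let $H$ be the identity component of the centralizer of $\rho(h)$. A maximal torus containing $\rho(u_i)$ also contains $\rho(h)$, so it lies in $H$. Hence $\rho$ takes values in the compact connected group $H$, and $\rho(h)\in\operatorname{cen}H$.

So $\rho$ induces a homomorphism $\pi_1Y\to H/\operatorname{cen}H$. By Lemma 4.1 and Theorem D, this extends to $\pi_1V$. Let $\bar\rho:\pi_1W\to H/\operatorname{cen}H$ be the resulting homomorphism.

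The obstruction to lifting $\bar\rho$ to $H$ lies in $H^2(\pi_1W;\operatorname{cen}H)$, with discrete coefficients. This group injects into $H^2(W;\operatorname{cen}H)$, which vanishes because $W$ is a homology circle. So a lift exists.

On $\pi_1X$, the lift differs from $\rho$ by a homomorphism to $\operatorname{cen}H$. That homomorphism extends to $\pi_1W$, since $H_1(X)\cong H_1(W)$. Correcting the lift by it gives an extension of $\rho$. ∎

**Remark 4.2.** Theorem A fails for $G=A_5$, even for ribbon concordances. Let $\rho$ map the trefoil group $\pi$ onto $A_5$, and let $\mu$ be a meridian. Every function $A_5\to A_5$ is given by a word with constants [MR], and $\rho(\mu)$ is not central. So there is $w\in\pi*\langle y\rangle$ such that the equation $y=w\mu w^{-1}$, with constants evaluated by $\rho$, has no solution in $A_5$. The ribbon concordance with one birth and one band following $w$ has group $(\pi*\langle y\rangle)/(y=w\mu w^{-1})$. Hence $\rho$ does not extend over it.

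**Proof of Theorem B.** Write $\Sigma_r=\Sigma(2,3,r)$. The quotient of $\pi_1\Sigma_r$ by the regular fiber is the triangle group $\langle u,v\mid u^2,v^3,(uv)^r\rangle$. Up to conjugacy, $K_r$ maps to a generator of $\langle uv\rangle$.

Consider two rotations of $\mathbb R^3$, through angles $\pi$ and $2\pi/3$. As their axes move from parallel to perpendicular, the rotation angle of their product moves from $\pi/3$ to $\pi$. At some point it equals $\pi(r-1)/r$, and the product then has order $r$. We obtain a homomorphism $\pi_1\Sigma_r\to\mathrm{SO}(3)$ taking $K_r$ to an element of order $r$.

Suppose that $(\Sigma_r,K_r)$ is homology concordant to $(\Sigma',K')$. The exterior of $K_r$ is Seifert fibered. Restrict our homomorphism to it, extend over $W$ by Theorem A, and restrict to the exterior of $K'$. The two meridians are homotopic in $W$, and so are the two longitudes. The meridian maps to $1$. We conclude:

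$(*)$ *There is a homomorphism $\pi_1\Sigma'\to\mathrm{SO}(3)$ taking $K'$ to an element of order $r$.*

This is impossible for $\Sigma'=S^3$, which proves the first claim.

For the second claim, suppose that $(\Sigma',K')=(\Sigma_{r'},K_{r'}\#J)$ for some knot $J\subset S^3$. Then $K'$ is homotopic to $K_{r'}$, whose $r'$-th power is the central regular fiber. Every homomorphism $\pi_1\Sigma_{r'}\to\mathrm{SO}(3)$ kills this fiber. Otherwise its image would be a nontrivial perfect subgroup of the centralizer of a nontrivial rotation, and such centralizers are solvable. So $(*)$ implies that $r$ divides $r'$. Hence $r=r'$. ∎

## 5. Proof of Theorem C

Let $X$ be the exterior of $T_{p,q}$, and let $W$ be the exterior of the concordance. Let $X'$ be the exterior of $K$, enlarged by the collar $T^2\times I$. Then $X$ and $X'$ share a boundary torus. Choose the base point on it, and let $\mu,\lambda$ be the common meridian and longitude.

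Put $n=pq$. The regular fiber of $X$ is $h=\mu^n\lambda$. Form $V$ as in Section 4. Its two ends have fundamental groups
$$\Gamma_0=\pi_1X/\langle\!\langle h\rangle\!\rangle=\mathbb Z/p*\mathbb Z/q,\qquad\Gamma_1=\pi_1X'/\langle\!\langle h\rangle\!\rangle .$$
Both have abelianization $\mathbb Z/n$, generated by $\mu$. Let $\Gamma_0'$ and $\Gamma_1'$ be their commutator subgroups.

The commutator subgroups $\Phi_0\subset\pi_1X$ and $\Phi_1\subset\pi_1X'$ are the fundamental groups of the fiber surfaces. They are free, of ranks $\ell=(p-1)(q-1)$ and $\ell_1\le\ell$ respectively. Each map $\Phi_i\to\Gamma_i'$ is onto. The map $\Phi_0\to\Gamma_0'$ is an isomorphism, because $h$ is central in $\pi_1X$ and has infinite order in $H_1(X)$. We will show that $\Phi_1\to\Gamma_1'$ is also an isomorphism.

Fix $k\ge1$ and put $G=\mathrm U(kn)$. Let $z_i:\Gamma_i\to G$ be the sum of $k$ copies of the regular representation of $\mathbb Z/n$. Let $Z$ be the component of $\operatorname{Hom}(\Gamma_0,G)$ containing $z_0$. Apply Lemma 4.1 and Theorem D, and restrict $\psi$ to the two ends. We get analytic maps
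$$\psi_0:D\to Z,\qquad\psi_1:D\to\operatorname{Hom}(\Gamma_1,G),$$
with $\psi_0$ onto and $z_1\in\psi_1(D)$. By Sard's theorem, $\psi_0$ is a submersion somewhere. Since it is analytic and $D$ is connected, it is a submersion on a dense open set.

**Step 1. Wherever $\psi_0$ is a submersion, $\psi_1$ has rank at least $\dim Z$.**

We use the cup product pairing on a surface, as in Goldman [Gol]. Let $y\in D$ be such a point. Put $\rho=\psi(y)$ and use coefficients $\mathfrak g_\rho$. Each $v\in T_yD$ gives a crossed homomorphism $a_v$ on $\pi_1W$. It suffices to show that if $a_v$ vanishes on $\pi_1X'$, then it vanishes on $\pi_1X$.

For a based pair of connected spaces, the relative $H^1$ is the space of crossed homomorphisms that vanish on the fundamental group of the subspace. So such an $a_v$ is a class in $H^1(W,X')$. Let $S\subset X$ be the fiber surface through the base point, and let
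$$\omega:H^1(S,\partial S)\times H^1(S)\to\mathbb R$$
be the perfect pairing given by the cup product. For every $v'\in T_yD$, the class $a_v\cup a_{v'}$ lies in $H^2(W,X';\mathbb R)=0$. Hence $\omega(a_v|_S,a_{v'}|_S)=0$.

Since $\psi_0$ is a submersion at $y$ and $Z$ is clean, the $a_{v'}$ realize all of $H^1(\Gamma_0)$. By the transfer, their restrictions fill the invariant subspace $H^1(\Phi_0)^{\mathbb Z/n}\subset H^1(S)$.

Define $\theta$ on crossed homomorphisms of $\Phi_0$ by
$$(\theta a)(\gamma)=\operatorname{Ad}\rho(\mu)^{-1}\,a(\mu\gamma\mu^{-1}).$$
It is induced by the monodromy of $S$ together with an isometry of the coefficients, so it preserves $\omega$. On $H^1(S)$ it generates the action of $\mathbb Z/n$. It fixes $a_v|_S\in H^1(S,\partial S)$, because $a_v(\mu)=0$. So for every $b\in H^1(S)$,
$$\omega(a_v|_S,b)=\omega\Big(a_v|_S,\ \frac1n\sum_{j=0}^{n-1}\theta^jb\Big)=0 .$$
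Thus $a_v$ vanishes on $\Phi_0$. It also vanishes on $\mu$, and hence on $\pi_1X$.

**Step 2. We have $b_1(\Gamma_1')=\ell_1=\ell$, and every element of $Z^1(\Gamma_1;\mathfrak g_{z_1})$ is tangent to a smooth path of representations through $z_1$.**

The module $\mathfrak g_{z_i}\otimes\mathbb C=M_{kn}(\mathbb C)$ is a sum of $k^2n$ copies of the regular representation of $\mathbb Z/n$. Shapiro's lemma and (1) give
$$\dim Z^1(\Gamma_i;\mathfrak g_{z_i})=k^2n^2+k^2n\,\big(b_1(\Gamma_i')-1\big).$$
Since $b_1(\Gamma_1')\le\ell_1\le\ell=b_1(\Gamma_0')$, it follows that
$$\dim Z^1(\Gamma_1;\mathfrak g_{z_1})\le\dim Z.\tag{9}$$

By the implicit function theorem, a neighborhood of $z_1$ in $\operatorname{Hom}(\Gamma_1,G)$ is an analytic subset of a connected analytic manifold $N$ with $T_{z_1}N=Z^1(\Gamma_1;\mathfrak g_{z_1})$. The preimage of this neighborhood in $D$ is open and nonempty. By Step 1, it contains a point where $\psi_1$ has rank at least $\dim Z$.

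So equality holds in (9), and the analytic subset has nonempty interior in $N$. It therefore equals $N$. Both assertions follow.

**Step 3. The map $\Phi_1\to\Gamma_1'$ is injective.**

Let $y_1,\dots,y_\ell$ be a free basis of $\Phi_1$. By Step 2, it maps to a basis of $H_1(\Gamma_1';\mathbb C)$.

Suppose that $1\ne w\in\Phi_1$ dies in $\Gamma_1'$. The Magnus expansion $y_i\mapsto1+\xi_i$, into power series in noncommuting variables, is injective. So $w$ expands as $1+w_m(\xi_1,\dots,\xi_\ell)+\cdots$, where $w_m\neq0$ is homogeneous of degree $m\geq1$ and the omitted terms have higher degree. Take $k=m+1$ in the construction above.

Let $a\in Z^1(\Gamma_1;\mathfrak g_{z_1})$, and let $\rho_t$ be a path through $z_1$ tangent to $a$. Then $\rho_t(y_i)=1+t\,a(y_i)+O(t^2)$, so
$$1=\rho_t(w)=1+t^m\,w_m\big(a(y_1),\dots,a(y_\ell)\big)+O(t^{m+1}).$$
Thus $w_m(a(y_1),\dots,a(y_\ell))=0$. This identity is polynomial in $a$. So it also holds for every complex cocycle $a\in Z^1(\Gamma_1;M_{kn}(\mathbb C))$.

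The block diagonal matrices, with $n$ blocks of size $k$, form a submodule of $M_{kn}(\mathbb C)$. It is the $\Gamma_1$-module coinduced from the trivial $\Gamma_1'$-module $M_k(\mathbb C)$. By Shapiro's lemma, every homomorphism from $\Gamma_1'$ to the additive group $M_k(\mathbb C)$ is the first block of the restriction of a block diagonal cocycle. The values of such a homomorphism on the $y_i$ can be chosen freely. Hence $w_m$ vanishes on all $\ell$-tuples of $k\times k$ matrices.

Choose a monomial $\xi_{i_1}\cdots\xi_{i_m}$ with nonzero coefficient in $w_m$. Substitute
$$\xi_i=\sum_{j:\,i_j=i}e_{j,j+1},$$
where the $e_{j,j+1}$ are matrix units. The $(1,m+1)$ entry of the result is the chosen coefficient. This is a contradiction.

**Step 4. Conclusion.**

For any $\gamma\in\pi_1X'$, the commutator $[h,\gamma]$ lies in $\Phi_1$ and dies in $\Gamma_1$. By Step 3 it is trivial. So $h=\mu^{pq}\lambda$ is a nontrivial central element of the group of $K$.

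By Step 2, $K$ has genus $\ell/2>0$. A nontrivial knot in $S^3$ whose group has nontrivial center is a torus knot [BZ]. So $K=T_{p',q'}$ with $p',|q'|\geq2$.

The center of its group is generated by $\mu^{p'q'}\lambda$, which forces $p'q'=pq$. Equality of genera gives $(p'-1)(q'-1)=(p-1)(q-1)$. Hence $\{p',q'\}=\{p,q\}$. ∎
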